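\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{{\sc Claim}}

\newcommand{\auf}{\langle}
\newcommand{\zu}{\rangle}
\newcommand{\logic}{{\sc FOLTL}${}^{\ne}$}
\newcommand{\Dh}{\Diamond_0}
\newcommand{\Dv}{\Diamond_1}
\newcommand{\Bh}{\Box_0}
\newcommand{\Bv}{\Box_1}
\newcommand{\Kf}{\mathbf{K4}}
\newcommand{\Sf}{\mathbf{S4}}
\newcommand{\Diff}{\mathbf{Diff}}
\newcommand{\CC}{\mathcal C}
\newcommand{\cdiff}{\mathcal C_{\textit{diff}}}
\newcommand{\clin}{\mathcal C_{\textit{lin}}}
\newcommand{\eprod}{\times^{e}}
\newcommand{\subf}{\textit{sub}\,\phi}
\newcommand{\In}{\mathit{in}}
\newcommand{\Out}{\mathit{out}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\ag}{\mathit{ag}}
\newcommand{\Ack}{\mathit{Ack}}
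\newcommand{\cont}{\mathfrak c}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sy}{\mathcal S}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf u}
\newcommand{\vd}{\mathbf w}
\newcommand{\vr}{\mathbf r}
\newcommand{\vz}{\mathbf z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title{Decidable one-variable first-order temporal logics with counting:\\
expanding domains and transitive frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Counting to two makes the one-variable fragment of first-order linear temporal logic undecidable over most timelines. The classification of these logics by Hampson and Kurucz leaves three cases open, all with expanding domains: arbitrary linear orders, the rationals, and the reals. We show that in all three cases satisfiability is decidable and Ackermann-complete. We also show that a formula satisfiable with expanding domains over some linear order is satisfiable over a countable ordinal.

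In the bimodal setting, Hampson and Kurucz proved a general undecidability theorem for commuting `linear' and `difference' relations, and asked what happens when the first relation is only transitive. We show that $\Kf\times\Diff$ and $\Sf\times\Diff$ are {\sc ExpSpace}-complete, and that the commutator $[\Kf,\Diff]$ is decidable.
\end{abstract}

\section{Introduction}

\subsection{Counting in first-order linear temporal logic}

Very little expressive power is needed to make a first-order temporal logic undecidable. The best known decidable fragments are the monodic ones \cite{HWZ,GKWZ03}, which include the one-variable fragment, and even these react badly to counting. Hampson and Kurucz \cite{HK} studied the one-variable language \logic, which has the temporal operator `eventually' and the quantifier `for some other element'. They showed that with constant or decreasing domains its satisfiability problem is undecidable over each of the timelines in Fig.~\ref{f:results}. With expanding domains it is undecidable over $\auf\omega,<\zu$ and decidable over finite linear orders. They asked whether it is decidable with expanding domains over all linear orders, over $\auf\QQ,<\zu$, and over $\auf\RR,<\zu$ \cite[Section~6, question~2]{HK}.

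The decidability of the finite case, like the related results in \cite{GKWZ06,AHKMW}, depends on the absence of infinite ascending chains. When there are such chains, the techniques of \cite{KWZ,HK} only show that satisfiability is co-r.e., and they do not cover the reals. The closest positive result we know concerns a different formalism. Montanari, Puppis and Sala \cite{MPS} proved that the interval logic $A\bar AB\bar B$ is decidable over $\QQ$ and over all linear orders, but undecidable over $\RR$.

\paragraph{Our contribution}
We settle the three open cases and determine their complexity: each is {\sc Ackermann}-complete (Cor.~\ref{co:main}). In particular, \logic\ differs from $A\bar AB\bar B$ in being decidable over the reals. The lower bound holds for every class of linear orders of unbounded size (Theorem~\ref{t:lower}).

\begin{figure}[h]
\centering\small
\begin{tabular}{l||c|c|c|c|}
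 & $\auf\omega,<\zu$ & finite linear orders & all linear orders & $\auf\QQ,<\zu$ or $\auf\RR,<\zu$\\
\hline\hline
constant or & $\Sigma^1_1$-complete & undecidable & undecidable & undecidable\\
decreasing domains &&&&\\
\hline
expanding & undecidable & decidable, & \textbf{Ackermann-} & \textbf{Ackermann-}\\
domains & & Ackermann-hard & \textbf{complete} & \textbf{complete}\\
\hline
\end{tabular}
\caption{\logic-satisfiability. The bold entries are new; the others are from \cite{HK}.}\label{f:results}
\end{figure}

\subsection{Bimodal logics with a `difference' component}

\logic\ is a notational variant of a bimodal logic whose second component is the logic $\Diff$ of the inequality relation. By \cite[Thm.~4.1]{HK}, every extension of the commutator $[\mathbf{K4.3},\Diff]$ that has $\auf\omega+1,>\zu\times\auf\omega,\ne\zu$ among its frames is undecidable. On the other hand, $\mathbf K\times\Diff$ is decidable, and so are much richer counting logics over $\mathbf K$ and $\mathbf{S5}$ \cite{H18,AHKMW}. Transitive frames lie in between. The decidability of $\Kf\times\Diff$ and $[\Kf,\Diff]$ is the first open question of \cite{HK}, and we are not aware of a later solution. For products of two transitive logics, undecidability does not depend on linearity \cite{GKWZ05}.

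\paragraph{Our contribution}
We show that with a difference component linearity is essential: $\Kf\times\Diff$ and $\Sf\times\Diff$ are {\sc ExpSpace}-complete (Theorem~\ref{t:kfour}). This is the complexity that Hertling and Krommes \cite{HeK} established for the counting-free logics $\Kf\times\mathbf{S5}$ and $\Sf\times\mathbf{S5}$. For the commutator $[\Kf,\Diff]$, a filtration in the style of Gabbay and Shehtman \cite{GS} turns out to be enough for decidability (Theorem~\ref{t:comm}).

\paragraph{Structure}
Section~\ref{defs} contains the definitions and an outline of the method. Section~\ref{linear} treats expanding domains over linear orders, and Section~\ref{trans} treats transitive frames. Section~\ref{open} lists what remains open.

\section{Preliminaries}\label{defs}

\subsection{Bimodal logics and \logic}

\emph{Formulas} are built from propositional variables using $\neg$, $\land$, $\Dh$ and $\Dv$. We write $\Box_i$ for $\neg\Diamond_i\neg$, and let $\Diamond_i^+\psi:=\psi\lor\Diamond_i\psi$ and $\Box_i^+\psi:=\psi\land\Box_i\psi$.

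An \emph{expanding 2-frame} over a frame $\auf T,R\zu$ assigns a non-empty set $W_t$ to each \emph{moment} $t\in T$, so that $W_t\subseteq W_{t'}$ whenever $tRt'$. A model on it evaluates the variables at the pairs $\auf t,x\zu$ with $x\in W_t$, and
\begin{align*}
\auf t,x\zu\models\Dh\psi &\quad\text{iff}\quad \auf t',x\zu\models\psi\text{ for some $t'$ with $tRt'$},\\
\auf t,x\zu\models\Dv\psi &\quad\text{iff}\quad \auf t,y\zu\models\psi\text{ for some $y\in W_t$ with $y\ne x$}.
\end{align*}
For a class $\CC$ of frames, $\CC\eprod\cdiff$ is the class of expanding 2-frames over members of $\CC$, and $\CC\times\cdiff$ is the subclass in which $W_t$ does not depend on $t$. Linear orders are strict, and $\clin$ is the class of all of them. For $\CC\subseteq\clin$, \logic-satisfiability in expanding domain models over $\CC$ is the same problem as $\CC\eprod\cdiff$-satisfiability \cite[Prop.~2.3]{HK}.

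The product $\Kf\times\Diff$ (resp.\ $\Sf\times\Diff$) is the logic of $\CC\times\cdiff$, where $\CC$ consists of all transitive (resp.\ reflexive and transitive) frames.\footnote{Allowing arbitrary frames for $\Diff$ as second components gives the same logic, as every rooted frame for $\Diff$ is a p-morphic image of some $\auf W,\ne\zu$.} The commutator $[\Kf,\Diff]$ is Sahlqvist axiomatisable. It is the logic of all $\auf W,R_0,R_1\zu$ such that $R_0$ is transitive, $R_0\circ R_1=R_1\circ R_0$, and $R_1$ is a \emph{pseudo-equivalence}, that is, its reflexive closure is an equivalence relation.

\subsection{Ackermannian complexity}

Let $A_0(x)=2x$, let $A_{j+1}(x)=A_j^x(x)$ (the $x$-fold iterate), and let $\Ack(n)=A_n(2)$. The class {\sc Ackermann} consists of the problems decidable in time $\Ack(p(n))$ for some primitive recursive $p$. Hardness refers to primitive recursive many-one reductions \cite{Schmitz}. A sequence $\va_0,\va_1,\dots$ of vectors is \emph{bad} if there are no $i<j$ with $\va_i\le\va_j$ componentwise. We use the following form of the known bounds for Dickson's Lemma.

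\begin{theorem}[\cite{FFSS}]\label{t:bad}
There is a primitive recursive $p$ such that every bad sequence in $\mathbb N^d$, in which the entries of $\va_i$ are at most $c^{i+1}$, has length at most $\Ack(p(c+d))$.
\end{theorem}

\subsection{Types, columns and segments}

We use quasimodels \cite{GKWZ03} with multiplicities, as in \cite{H18,AHKMW}. Fix a formula $\phi$, and let
\[
K=2^{|\subf|},\qquad \Psi=\{\psi:\Dh\psi\in\subf\}.
\]
A \emph{type} is a subset of $\subf$ that respects $\neg$ and $\land$. An \emph{agenda} is a subset of $\Psi$; it will list the formulas that an element satisfies in the future. There are at most $K$ types and at most $K$ agendas. For a type $\tau$, let
\[
\Out(\tau)=\{\psi:\Dh\psi\in\tau\},\qquad \In(\tau)=\Out(\tau)\cup(\tau\cap\Psi).
\]
We call $\tau$ \emph{idle} (with agenda $D$) if $\In(\tau)=\Out(\tau)$ ($=D$).

We count in $\mathbb N\cup\{\omega,\cont\}$ with cardinal addition, where $\cont$ is the cardinality of $\RR$. We let $\#S=|S|$ if $S$ is countable, and $\#S=\cont$ otherwise. (The continuum hypothesis is not assumed.) A \emph{column} assigns a count to each type, and a \emph{vector} assigns a count to each agenda. The vector with entry $m$ at $D$ and $0$ elsewhere is written $m\cdot D$. A column $\vc$ determines the vectors
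\[
\In(\vc)(D)=\sum_{\In(\tau)=D}\vc(\tau),\qquad \Out(\vc)(D)=\sum_{\Out(\tau)=D}\vc(\tau).
\]
The \emph{shape} of $\vc$ is $\min(\vc,2)$. A \emph{pool} for $D$ in $\vc$ is an idle type $\tau$ with agenda $D$ and $\vc(\tau)\ge2$. Enlarging a pool does not change the shape. A \emph{constraint} is a set $\LL$ of columns, membership in which depends only on the shape. The constraint $\LL_\phi$ consists of the non-zero columns $\vc$ such that, whenever $\vc(\tau)>0$ and $\Dv\psi\in\subf$,
\[
\Dv\psi\in\tau\quad\text{iff}\quad
\bigl(\psi\in\tau\text{ and }\vc(\tau)\ge2\bigr)\text{ or }
\bigl(\psi\in\tau'\text{ and }\vc(\tau')>0\text{ for some }\tau'\ne\tau\bigr).
\]

Let $T$ be a possibly empty linear order. An \emph{up-set} is an upward closed subset of $T$, such as $T_{\ge t}$, $T_{>t}$ or $\emptyset$. An \emph{$\LL$-segment} over $T$ is a set of \emph{elements}. Each element $x$ comes with an up-set $T_x$ on which it is \emph{alive}, a type $x(t)$ for each $t\in T_x$, and a \emph{final agenda} $\fin(x)$. The \emph{agenda of $x$ at} an up-set $U\subseteq T_x$ is
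\[
\ag(x,U)=\fin(x)\cup\bigcup_{t\in U}\bigl(x(t)\cap\Psi\bigr).
\]
We require that
\begin{itemize}
\item[(S1)] for each $t\in T$, the column $\vc_t(\tau)=\#\{x:t\in T_x,\ x(t)=\tau\}$ is in $\LL$;
\item[(S2)] $\Out(x(t))=\ag(x,T_{>t})$ for all $x$ and all $t\in T_x$.
\end{itemize}
Then $\In(x(t))=\ag(x,T_{\ge t})$, and agendas can only shrink with time. We say that $x$ \emph{has} $\psi$ at $t$ if $\psi\in x(t)$. It \emph{rests} on an interval $J$ if there is $D$ such that $x(t)$ is idle with agenda $D$ for all $t\in J$.

\begin{proposition}\label{p:seg}
Let $T$ have a least moment $t_0$. Then $\phi$ is true at some $\auf t_0,x\zu$ in a model on an expanding 2-frame over $T$ iff there is an $\LL_\phi$-segment over $T$ in which all final agendas are empty and some element has $\phi$ at $t_0$.
\end{proposition}

\begin{proof}
Given a model, let $x(t)$ consist of the subformulas true at $\auf t,x\zu$. Given a segment, let $W_t$ consist of the elements alive at $t$, and read the valuation off the types. Then $\auf t,x\zu\models\psi$ iff $\psi\in x(t)$, by induction on $\psi\in\subf$, using (S1) for $\Dv$ and (S2) for $\Dh$.
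\end{proof}

Let $\sigma$, $\sigma'$ be $\LL$-segments over $T$, $T'$. Suppose $f$ injects the elements of $\sigma$ into those alive throughout $\sigma'$, with $\ag(f(x),T')=\fin(x)$. Identifying $x$ with $f(x)$, and using the final agendas of $\sigma'$, we obtain an $\LL$-segment over $T+T'$. We call this \emph{gluing}. The elements outside the range of $f$ are not alive on $T$; this is where expanding domains are used. An $\omega$-sequence of segments can be glued as well. The agenda of each element is then eventually constant, and we take the eventual value as its final agenda.

\subsection{How the decision procedure works}

The agenda of an element shrinks at most $|\Psi|$ times. It loses $\psi$ either at the last moment at which the element has $\psi$, or at a limit of such moments. Given finitely many elements of a model, we may skip the time during which they all rest, and regard all other elements as newly born. So the first change in their agendas has a local description. We compute the largest downward closed set of vectors in which such a change is always available (Section~\ref{alg}).

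It is not obvious that this suffices, as dealing with one element may create many others. The key step is Lemma~\ref{l:sound}. After $\omega$ fairly scheduled rounds, every agenda that can be changed has disappeared. If any work remained at the limit, a further change would be available, which is a contradiction. This argument needs moments beyond a limit, so it does not apply to $\auf\omega,<\zu$.

Over the reals, cardinalities matter too. Let $\chi:=\Dh{\sf B}\land\neg\Dh{\sf A}$. The formula
\[
\Bh^+\Bv^+\Bigl(\Dv^+{\sf P}\land(\chi\to\Bv\neg\chi)\land
\bigl({\sf P}\to\Bh\neg{\sf P}\land\Dh(\chi\land\Dh\chi)\bigr)\Bigr)
\]
gives each moment its own element, and gives these elements disjoint non-degenerate intervals. So it is satisfiable over $\QQ$ but not over $\RR$. This is why we keep $\omega$ and $\cont$ apart.

\section{Expanding 2-frames over linear `timelines'}\label{linear}

In this section we prove the new entries of Fig.~\ref{f:results}.

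\begin{theorem}\label{t:upper}
If $\CC$ is one of $\clin$, $\{\auf\QQ,<\zu\}$ and $\{\auf\RR,<\zu\}$, then $\CC\eprod\cdiff$-satisfiability is decidable, and belongs to {\sc Ackermann}.
\end{theorem}

\begin{theorem}\label{t:ord}
Every $\clin\eprod\cdiff$-satisfiable formula is satisfiable in an expanding 2-frame over a countable ordinal.
\end{theorem}

\begin{theorem}\label{t:lower}
Let $\CC$ be any class of linear orders with no finite bound on the size of its members. Then $\CC\eprod\cdiff$-satisfiability is {\sc Ackermann}-hard.
\end{theorem}

\begin{corollary}\label{co:main}
In expanding domain models, \logic-satisfiability is {\sc Ackermann}-complete over the class of all linear orders, over $\auf\QQ,<\zu$, and over $\auf\RR,<\zu$.
\end{corollary}

We treat the three cases of Theorem~\ref{t:upper} together. Each has a largest count $\kappa$ and, up to isomorphism, a class of \emph{admissible} orders:
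\begin{center}
\begin{tabular}{c|c|l}
case & $\kappa$ & admissible orders\\ \hline
(Lin) & $\omega$ & the countable ordinals, including $\emptyset$\\
(Q) & $\omega$ & $\emptyset$ and $\QQ\cap[0,1)$\\
(R) & $\cont$ & $\emptyset$ and $[0,1)$
\end{tabular}
\end{center}
Admissible orders are closed under finite sums and $\omega$-sums. In cases (Lin) and (Q) we count every infinite set as $\omega$, and everything said below about $\cont$ can be ignored.

\subsection{The algorithm}\label{alg}

A set $X$ of vectors is \emph{$n$-coarse} if it is downward closed, and closed under raising a finite entry $\ge n$ to $\omega$. It is \emph{coarse} if it is $n$-coarse for some $n$. An $n$-coarse set is determined by its members with entries in $\{0,\dots,n,\cont\}$. It has finitely many maximal members, and each member lies below one of them. A vector is \emph{$\omega$-free} if none of its entries is $\omega$.

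A \emph{system} is a triple $\Sy=\auf\LL,Z,k\zu$, where $\LL$ is a constraint, $Z$ is a $2K$-coarse set of `target' vectors, and $0\le k\le K$. By recursion on $k$, we define the steps of $\Sy$ and a set $X(\Sy)$ of vectors. The recursion is only needed in case (R), and uses the following two constructions:
\begin{itemize}
\item For a vector $\vb$, let $\LL/\vb$ be the set of columns $\vc$ such that $\vc+\vr\in\LL$ for some column $\vr$ of idle types with $\Out(\vr)=\vb$. This is a constraint, and it depends only on $\LL$ and $\min(\vb,2K)$. Indeed, if $\vb(E)\ge2K$, then the possible shapes of $\vr$ on the idle types with agenda $E$ are exactly those with an entry $2$.
\item For a vector $\vz$ with entries in $\{0,\omega,\cont\}$, let $Z(\LL,\vz)$ be the set of vectors $\va$ such that $\va\le\In(\vc)$ and $\Out(\vc)\le\vz$ for some $\vc\in\LL$. This set is $2K$-coarse, as one may add $\omega$ to any entry $\ge2$ of such a $\vc$.
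\end{itemize}

A column $\vc\in\LL$ with $\Out(\vc)=\vb$ is \emph{steady} if it has a pool for each $E$ with $\vb(E)$ infinite, and $\vb(\Out(\tau))=\kappa$ for each non-idle $\tau$ with $\vc(\tau)>0$. Such columns can be repeated throughout a dense interval.

A \emph{step} of $\Sy$ from $\va$ to $\vb$ is a tuple $\auf\va,D,\tau,\vb\zu$, with $\va(D)>0$, of one of the following two kinds.
\begin{itemize}
\item[(P)] \emph{Point steps.} We have $\In(\tau)=D$, and there is $\vc\in\LL$ such that $\va\le\In(\vc)$, $\vc(\tau)>0$, and $\vc(\tau)=\cont$ if $\va(D)=\cont$. In case (Lin), $\vb=\Out(\vc)$. In cases (Q) and (R), $\Out(\vc)\le\vb=\Out(\vc')$ for some steady $\vc'$.
\item[(B)] \emph{Block steps}, in case (R) only. We have $\In(\tau)\subseteq D$ and $\va(D)=\vb(\Out(\tau))=\cont$, and there is a steady $\vc'$ with $\vc'(\tau)>0$ and $\va\le\vb=\Out(\vc')$. Moreover, for each $\psi\in D-\In(\tau)$, we have $k>0$ and there is $\vz\le\vb$ with entries in $\{0,\omega,\cont\}$ such that
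\begin{equation}\label{sub}
\Sy'=\auf\LL/\vb,\ Z(\LL/\vb,\vz),\ k-1\zu
\end{equation}
has a step from $\cont\cdot D$ into $X(\Sy')$ that serves $\auf D,\psi\zu$.
\end{itemize}
Here a step $\auf\va,D,\tau,\vb\zu$ \emph{serves} $\auf D,\psi\zu$ if $\Out(\tau)=D$ and $\psi\in\tau$. It \emph{clears} $D$ if $\Out(\tau)\ne D$. It goes \emph{into} $X$ if $\vb\in X$.

A vector $\va$ \emph{progresses into} $X$ if one of the following holds.
\begin{itemize}
\item[(a)] Some step from $\va$ into $X$ clears some agenda.
\item[(b)] There are counts $g(D,E)$, for agendas $E\subseteq D$, such that
\begin{itemize}
\item $\sum_E g(D,E)=\va(D)$ for all $D$, and the vector $E\mapsto\sum_D g(D,E)$ is in $X$;
\item $g(D,E)>0$ for some $E\ne D$, and $g(D,E)\in\{0,\cont\}$ whenever $\va(D)=\cont$;
\item if $g(D,E)>0$ and $\psi\in D-E$, then some step from $\va$ into $X$ serves $\auf D,\psi\zu$.
\end{itemize}
\end{itemize}
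Finally, let $X_0$ be the set of all vectors, let
\[
X_{i+1}=\{\va\in X_i:\text{every $\omega$-free $\va'\le\va$ is in $Z$ or progresses into $X_i$}\},
\]
and let $X(\Sy)=\bigcap_i X_i$.

\begin{claim}\label{c:inflate}
Let $X$ be $n$-coarse, where $n\ge2K$. Let $\va^+$ result from $\va$ by raising a finite entry $\va(E)\ge Kn$ to some value $\le\omega$. If $\va$ progresses into $X$, then so does $\va^+$.
\end{claim}

\begin{proof}
We turn each step $\auf\va,D,\tau,\vb\zu$ into a step $\auf\va^+,D,\tau,\vb^+\zu$, where $\vb^+$ either equals $\vb$ or results from it by raising a finite entry $\ge n$ to $\omega$.

In a point step, some $\rho$ has $\In(\rho)=E$ and $\vc(\rho)\ge n$. Add $\omega$ to $\vc(\rho)$, and let $E'=\Out(\rho)$. In a block step, let $E'=E$. In both cases $\vb(E')\ge n$. If the step involves a steady $\vc'$ and $\vb(E')$ is finite, then all types contributing to $\vb(E')$ are idle. So $\vc'$ has a pool for $E'$, and we raise it to $\omega$. This preserves steadiness, the constraint $\LL/\vb$, and the inequality $\vz\le\vb$.

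In (b), some $g(E,E')$ is at least $n$, and we also increase this count as needed.
\end{proof}

\begin{lemma}\label{l:alg}
$X(\Sy)$ is coarse, and every $\va\in X(\Sy)-Z$ progresses into $X(\Sy)$. There is a primitive recursive $p$ such that $X(\Sy)$ is computable in time $\Ack(p(K))$.
\end{lemma}

\begin{proof}
Let $n_i=2K^{i+1}$. We show by induction that $X_i$ is $n_i$-coarse. Downward closure is clear. Let $\va\in X_{i+1}$, and let $\va^+$ result from raising a finite entry $\va(E)\ge n_{i+1}$ to $\omega$. Then $\va^+\in X_i$. An $\omega$-free $\va'\le\va^+$ is either below $\va$, or becomes so when its entry at $E$ is lowered to $n_{i+1}$. By Claim~\ref{c:inflate} and the coarseness of $Z$, it is in $Z$ or progresses into $X_i$. So $\va^+\in X_{i+1}$. In the same way, every $\va\in X_{i+1}-Z$ progresses into $X_i$: lower its entries $\omega$ to $n_{i+1}$, and raise them again one by one.

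If $X_{i+1}=X_i$, then $X(\Sy)=X_i$. Until this happens, choose $\va_i\in X_i-X_{i+1}$ with entries in $\{0,\dots,n_{i+1},\cont\}$. By downward closure the $\va_i$ form a bad sequence. It remains bad when each finite entry $m$ is coded as $\auf m,0\zu$ and $\cont$ is coded as $\auf0,1\zu$. So Theorem~\ref{t:bad}, with $d\le 2K$ and $c=2K^2$, bounds the number of iterations.

To compute $X_{i+1}$, we only need to test progress for $\omega$-free vectors whose finite entries are at most $m=n_{i+1}$. In a step from such a vector we may truncate the finite entries of $\vc$ at $m$, and those of $\vc'$ at $Km$. This preserves all the conditions, and can only decrease $\vb$. So there are finitely many candidates to try. The condition on \eqref{sub} is tested in the same way, once $X(\Sy')$ is known. The number of systems is elementary in $K$, and we compute $X(\Sy)$ for all of them in order of increasing $k$. The total time is elementary in $K$ and in the bound on the number of iterations.
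\end{proof}

\subsection{From the algorithm to models}\label{sound}

In this subsection, counts denote actual cardinalities. A \emph{passage} from $\va$ to $\vb$ is an $\LL$-segment over an admissible order $T$, together with a set of \emph{inputs} that are alive throughout $T$, such that for every $D$
\begin{itemize}
\item exactly $\va(D)$ inputs, called the \emph{$D$-inputs}, have agenda $D$ at $T$, and
\item at most $\vb(D)$ elements have final agenda $D$.
\end{itemize}
We write $\va\Rightarrow\vb$ if there is such a passage. By gluing, $\Rightarrow$ is transitive. Taking $T=\emptyset$ shows that $\va\le\vb$ implies $\va\Rightarrow\vb$. A set of $D$-inputs is \emph{substantial} if it is non-empty and, in case $\va(D)=\cont$, has cardinality $\cont$. A passage \emph{clears} $D$ if a substantial set of $D$-inputs have final agendas other than $D$. It \emph{serves} $\auf D,\psi\zu$ if a substantial set of $D$-inputs have final agenda $D$ and have $\psi$ somewhere.

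We prove Claim~\ref{c:real} and Lemma~\ref{l:sound} together, by induction on $k$. The construction for block steps is a shuffle, in the tradition of \cite{LL,BG}.

\begin{claim}\label{c:real}
For every step $\auf\va,D,\tau,\vb\zu$ there is a passage from $\va$ to $\vb$ in which a substantial set of $D$-inputs take the type $\tau$ somewhere and have final agenda $\Out(\tau)$. For a point step, they take $\tau$ at the first moment.
\end{claim}

\begin{proof}
To \emph{park} an element with agenda $E$ at a moment means to give it the type of a pool for $E$ there. This changes neither its agenda nor the shape of the column.

First, let $\vc'$ be steady with $\Out(\vc')=\vb$, and let $I$ be an interval of $\QQ$ in case (Q), or of $\RR$ in case (R). For each $E$ take $\vb(E)$ elements, called \emph{residents}, that will rest on $I$ with agenda $E$ and have final agenda $E$. At each $t\in I$, do the following for each $E$.
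\begin{itemize}
\item If $\vb(E)<\kappa$, then the types $\rho$ with $\Out(\rho)=E$ and $\vc'(\rho)>0$ are idle. Give them to the residents with agenda $E$, with multiplicities $\vc'(\rho)$.
\item If $\vb(E)=\kappa$, then for each $\rho$ with $\Out(\rho)=E$ let $\min(\vc'(\rho),2)$ elements be born at $t$, with type $\rho$ and final agenda $E$. Park all other living elements with agenda $E$.
\end{itemize}
Every column has the shape of $\vc'$, and $\vb(E)$ elements have final agenda $E$. We call this the \emph{steady construction}.

For a point step, take one moment with column $\vc$. Choose the inputs among its elements so that a substantial set of $D$-inputs have type $\tau$. In cases (Q) and (R), glue to it the steady construction over an open interval.

Now consider a block step, and let $\psi\in D-\In(\tau)$. By the induction hypothesis, $\Sy'$ has a passage over $[0,1)$, from $\cont\cdot D$ into $X(\Sy')$, in which a set $Y$ of $\cont$ inputs keep the agenda $D$ and have $\psi$ somewhere. By Lemma~\ref{l:sound} for $\Sy'$, the elements outside $Y$ can be continued through a passage into $Z(\LL/\vb,\vz)$, and then through one last moment, after which the final agendas are bounded by $\vz$. All columns are in $\LL/\vb$. So we can add $\vb(E)$ resting residents for each $E$, making all columns members of $\LL$. At each moment the residents provide a pool for every $E$ with $\vb(E)$ infinite. In particular, we can park $Y$ after the first passage. We obtain an $\LL$-segment over a copy of $[0,1]$, which we call the \emph{$\psi$-insert}.

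Take the closures of the intervals removed in the construction of the middle-third Cantor set. Colour them with the members of $D-\In(\tau)$, cyclically according to their length. The remaining points of $[0,1)$ are \emph{free}. (If $D=\In(\tau)$, all points are free.) There are $\cont$ free points, and each positive one is a limit from below of intervals of every colour. Put a copy of the $\psi$-insert on each interval of colour $\psi$, and use the steady construction at the free points, with the same residents everywhere. An element born at a free point is parked at all later moments. An element born in an insert is parked at all moments after that insert. The pools needed for this exist at free points and in inserts alike.

For each free $p>0$ we add an element $y_p$ that is alive throughout. From $p$ on, it takes the place of an element born at $p$ with type $\tau$. At earlier free points it is parked with agenda $D$. In each earlier insert it takes the place of a member of $Y$, different $y_p$ replacing different members. Between any $t<p$ and $p$, the element $y_p$ has every $\psi\in D-\In(\tau)$ somewhere, and never has a member of $\Psi-D$. So (S2) holds for it. There are countably many inserts and $\vz\le\vb$, so at most $\vb(E)$ elements have final agenda $E$. We take the $y_p$ as the $D$-inputs, and choose the other inputs among the residents.
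\end{proof}

Thus, whatever a step clears or serves is cleared or served by a passage.

\begin{lemma}\label{l:sound}
For every $\va_0\in X(\Sy)$ there is $\vb\in Z$ with $\va_0\Rightarrow\vb$.
\end{lemma}

\begin{proof}
Let $X=X(\Sy)$. The relation $\Rightarrow$ is a preorder on the finite set of maximal members of $X$. So there is a maximal $\va$ with $\va_0\Rightarrow\va$, such that $\va\Rightarrow\va'$ implies $\va'\Rightarrow\va$ for all maximal $\va'$. Then every passage from $\va$ into $X$ extends to a \emph{loop}, that is, a passage from $\va$ to $\va$. Call $D$ \emph{stable} if $\va(D)>0$ and no loop clears $D$. As agendas only shrink,
\begin{equation}\label{noclear}
\text{no passage from $\va$ into $X$ clears a stable agenda.}
\end{equation}
Let $\vb$ agree with $\va$ on the stable agendas, and be $0$ elsewhere. Then $\vb\in X$.

We glue together an $\omega$-sequence of loops. After each finite stage, the current final agendas are bounded by $\va$. Let $G$ be either a single element whose current agenda $D$ has $\va(D)\le\omega$, or the set of all elements with a given current agenda $D$ such that $\va(D)=\cont$. When gluing on the next loop, we can map $G$ into any prescribed substantial set of its $D$-inputs. So we can carry out either of the following tasks:
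\begin{itemize}
\item if $D$ is not stable, make the agendas of all of $G$ shrink;
\item if some loop serves $\auf D,\psi\zu$, make all of $G$ have $\psi$ in the next loop.
\end{itemize}
At each stage only countably many elements need individual attention. So, by dovetailing, we can attend to each task, for each such element and each $D$ with $\va(D)=\cont$, at infinitely many stages. When the scheduled task does not apply, we use the empty loop.

Let $\sigma$ be the resulting segment, with the inputs of the first loop. By the tasks of the first kind, all its final agendas are stable. At most $\va(D)$ elements have final agenda $D$, as they form an increasing union of countably many sets of size at most $\va(D)$. So $\sigma$ is a passage from $\va$ to $\vb$. By the tasks of the second kind,
\begin{equation}\label{cofinal}
\parbox{.85\textwidth}{if some loop serves $\auf D,\psi\zu$, then for every element $x$ of $\sigma$ with $\fin(x)=D$, each moment is followed by a later one at which $x$ has $\psi$.}
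\end{equation}
By \eqref{noclear}, for each stable $D$ a substantial set of $D$-inputs of $\sigma$ have final agenda $D$. When a passage from $\vb$ is glued to $\sigma$, we can map a substantial set of these into any prescribed substantial set of its $D$-inputs.

It remains to show that $\vb\in Z$. Otherwise $\vb$ progresses into $X$, by Lemma~\ref{l:alg}. If (a) holds, then some passage from $\vb$ into $X$ clears a stable agenda. Gluing it to $\sigma$ as just described contradicts \eqref{noclear}.

So suppose that (b) holds. Let $g(D,E)>0$ and $\psi\in D-E$. Some passage from $\vb$ into $X$ serves $\auf D,\psi\zu$. Gluing it to $\sigma$ and extending the result, we get a loop in which a substantial set of $D$-inputs have $\psi$. As $D$ is stable, this loop serves $\auf D,\psi\zu$. Hence, by \eqref{cofinal}, we may change the final agenda of any element of $\sigma$ from $D$ to any $E$ with $g(D,E)>0$, without violating (S2). Do so for all elements, giving $E$ to at most $g(D,E)$ of those with final agenda $D$. For one pair $E\ne D$ with $g(D,E)>0$, we can arrange that a substantial set of $D$-inputs receive $E$. The result is a passage from $\va$ into $X$ that clears $D$, contradicting \eqref{noclear} again.
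\end{proof}

\subsection{From models to the algorithm}\label{complete}

Let $\sigma$ be an $\LL$-segment over $T$. Here $T$ is any linear order in case (Lin), $\QQ\cap[0,1)$ in case (Q), and $[0,1)$ in case (R). A \emph{witness set} for a vector $\va$ at an up-set $U$ is a union of \emph{groups} $G_D$, where $G_D$ consists of elements with agenda $D$ at $U$ and $\#G_D=\va(D)$. If there is one, then $\va$ \emph{occurs} (at $U$). A part of a group is \emph{large} if it is non-empty and, in case the group is uncountable, uncountable. The groups for an $\omega$-free vector are finite or uncountable, and in cases (Lin) and (Q) they are finite.

\begin{claim}\label{c:rest}
Let $U$ be a non-empty up-set with no least moment. Every element $x$ alive on $U$ rests with agenda $\ag(x,U)$ on $\{t\in U:t\le q\}$, for some $q\in U$. Every witness set for an $\omega$-free vector at $U$ includes one whose members do so for a common $q$. In cases (Q) and (R), $q$ can be chosen rational.
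\end{claim}

\begin{proof}
For each $\psi\in\ag(x,U)-\fin(x)$ pick a moment of $U$ at which $x$ has $\psi$, and take $q\in U$ below all these moments. In an uncountable group, uncountably many elements share the same rational $q$. Now take the least of finitely many values of $q$.
\end{proof}

\begin{claim}\label{c:steady}
In case (R), let $P\subseteq T$ be uncountable, and let $x_p$ be an element alive at $p$, for $p\in P$. Then there are an uncountable $P'\subseteq P$, a steady column $\vc'$ with $\vb=\Out(\vc')$, a type $\tau$, and a set $R$ of elements such that
\begin{itemize}
\item[(i)] $\vc_p=\vc'$ and $x_p(p)=\tau$ for all $p\in P'$;
\item[(ii)] if the $x_p$ are pairwise distinct, then $\vb(\Out(\tau))=\cont$;
\item[(iii)] the members of $R$ rest on an interval that includes $P'$, and the count $\#$ of those with agenda $E$ is $\vb(E)$, except that it is $2K$ when $\vb(E)=\omega$.
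\end{itemize}
\end{claim}

\begin{proof}
For each $p\in P$, lower the entries $\omega$ of $\Out(\vc_p)$ to $2K$, and take a witness set $R_p$ for the resulting vector at $T_{>p}$. Also pick a representative of each type occurring at $p$. By Claim~\ref{c:rest}, we may assume that $R_p$, the representatives and $x_p$ rest on $(p,q_p]$, for a rational $q_p>p$. The triple $\auf\vc_p,x_p(p),q_p\zu$ has countably many possible values. So it has a constant value $\auf\vc',\tau,q\zu$ on an uncountable $P_0\subseteq P$. Choose $p^*\in P_0$ with uncountably many points of $P_0$ on either side.

Let $\rho$ be non-idle with $\vc'(\rho)>0$. The representative of $\rho$ at a point of $P_0$ has idle types at all later points of $P_0$. So the representatives of $\rho$ at the points below $p^*$ are pairwise distinct. They all have agenda $\Out(\rho)$ at $T_{>p^*}$, whence $\vb(\Out(\rho))=\cont$. Item (ii) follows in the same way. If $\vb(E)$ is infinite, then $R_p$, for any $p\in P_0$ below $p^*$, provides a pool for $E$ at $p^*$. So $\vc'$ is steady. Finally, let $P'=P_0\cap(p^*,q)$ and $R=R_{p^*}$.
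\end{proof}

In the next two claims, $X$ is a coarse set containing all vectors that occur in $\sigma$, and $\va$ is $\omega$-free.

\begin{claim}\label{c:point}
Suppose that $\va$ has a witness set at $T_{\ge t}$ in which a large part of $G_D$ has type $\tau$ at $t$. Then there is a point step $\auf\va,D,\tau,\vb\zu$ into $X$.
\end{claim}

\begin{proof}
Let $\vc$ result from $\vc_t$ by lowering the entries $\omega$ to a finite number that is large enough to keep the shape and the inequality $\va\le\In(\vc)$. Then $\Out(\vc)$ is $\omega$-free and occurs at $T_{>t}$. This settles case (Lin).

In case (R), take a witness set for $\Out(\vc)$ that rests on some $(t,q]$, and apply Claim~\ref{c:steady} to $P=(t,q]$, with arbitrary $x_p$. The resulting $\vb$ occurs, and $\Out(\vc)\le\vb$.

In case (Q), let $t_0=t$, and let $F_0$ be a witness set for $\Out(\vc)$ at $T_{>t}$. Given $t_j$ and a finite $F_j$, choose $t_{j+1}>t_j$ such that $F_j$ rests on $(t_j,t_{j+1}]$. Extend $F_j$ to a finite set $F_{j+1}$ of elements alive at $t_{j+1}$, whose column $\vd_{j+1}$ at $t_{j+1}$ has the shape of $\vc_{t_{j+1}}$. The vectors $\Out(\vd_j)$ occur, lie above $\Out(\vc)$, and are non-decreasing. As $X$ is coarse, their supremum $\vb$ is in $X$. Take $j$ so large that $\Out(\vd_j)$ agrees with $\vb$ where $\vb$ is finite, and is at least $2K$ elsewhere. Then every type $\rho$ in $\vd_{j+1}$ with $\vb(\Out(\rho))$ finite is idle, and $\vd_{j+1}$ has a pool for every $E$ with $\vb(E)=\omega$. Raising these pools to $\omega$ gives a steady $\vc'$ with $\Out(\vc')=\vb$.
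\end{proof}

\begin{claim}\label{c:serve}
Suppose that a witness set for $\va$ at $U$ rests on an initial interval $J$ of $U$, and that each member of a large part of $G_D$ has $\psi$ somewhere in $J$. Then some step from $\va$ into $X$ serves $\auf D,\psi\zu$.
\end{claim}

\begin{proof}
If a large part of $G_D$ has $\psi$ at one and the same moment of $J$, then a large part has the same type $\tau\ni\psi$ there, and Claim~\ref{c:point} applies. Otherwise $G_D$ is uncountable, and there are an uncountable $P\subseteq J$ and pairwise distinct $x_p\in G_D$ such that $x_p$ has $\psi$ at $p$. Claim~\ref{c:steady} gives a block step $\auf\va,D,\tau,\vb\zu$ with $\In(\tau)=\Out(\tau)=D$ and $\psi\in\tau$. Here $\va\le\vb$ because the witnesses rest on $J$, and $\vb\in X$ because $\vb$ occurs.
\end{proof}

Call an agenda \emph{permanent} if uncountably many elements have it both at $T$ and at $\emptyset$. We say that $\sigma$ \emph{fits} $\Sy=\auf\LL,Z,k\zu$ if all vectors occurring at $\emptyset$ are in $Z$ and, in case (R), at most $k$ agendas are not permanent.

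\begin{lemma}\label{l:complete}
If $\sigma$ fits $\Sy$, then every vector that occurs in $\sigma$ is in $X(\Sy)$.
\end{lemma}

\begin{proof}
We use induction on $k$, and within it show by induction on $i$ that all occurring vectors are in $X_i$. Assume this for $X=X_i$. Occurring vectors form a downward closed set. So it is enough to show that an $\omega$-free $\va\notin Z$ occurring at some $U$ progresses into $X$.

Fix a witness set $F$ for $\va$ at $U$. In case (R), choose the groups of the permanent agendas among the elements that never change their agenda. Say that $F$ has \emph{changed} at an up-set $V\subseteq U$ if, for some $D$, a large part of $G_D$ has agendas other than $D$ at $V$. Let
\[
V=\{t\in U:\text{$F$ has changed at $T_{>t}$}\},\qquad J=U-V.
\]
Then $V$ is an up-set. In case (R), $J$ has a countable cofinal subset. So, after deleting countably many members of the uncountable groups, we may assume that $F$ rests on $J$.

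\emph{Case 1: $F$ has changed at $V$.} Shrink each uncountable group to an uncountable part with a common agenda at $V$, in such a way that $F$ has still changed at $V$. Let $g(D,E)$ count the members of $G_D$ with agenda $E$ at $V$. The vector $E\mapsto\sum_D g(D,E)$ occurs at $V$. If $g(D,E)>0$ and $\psi\in D-E$, then the members counted by $g(D,E)$ form a large part of $G_D$, and each has $\psi$ in $J$. So (b) holds by Claim~\ref{c:serve}.

If Case 1 does not apply then, after another countable deletion, $F$ is a witness set for $\va$ at $V$. As $\va\notin Z$, we have $V\ne\emptyset$.

\emph{Case 2: $V$ has a least moment $t$.} Then a large part of some $G_D$ has a type $\tau$ at $t$ with $\Out(\tau)\ne D$. So (a) holds by Claim~\ref{c:point}.

\emph{Case 3: $V$ has no least moment.} By Claim~\ref{c:rest}, there are $q\in V$ and a witness set $F'\subseteq F$ for $\va$ that rests on $\{t\in U:t\le q\}$. It includes all the finite groups. But $F$ has changed at $T_{>q}$. So we are in case (R), and an uncountable part $B$ of some $G_D$ has lost the agenda $D$ at $T_{>q}$. By the choice of $F$, this $D$ is not permanent.

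For $x\in B$, the up-set $\{t\in U:\Out(x(t))\ne D\}$ has a least moment $p(x)\le q$. Otherwise it would be of the form $T_{>p}$, by the completeness of $\RR$. Then $x$ would have agenda $D$ at $T_{>p}$, contradicting Claim~\ref{c:rest}. If uncountably many $x\in B$ have the same $p(x)=p$, then use them in place of the $D$-group of $F'$. For this witness set $V=T_{\ge p}$, so Case 1 or Case 2 applies.

Otherwise, there are an uncountable $P$ and pairwise distinct $x_p\in B$ with $p(x_p)=p$, for $p\in P$. Take $P'$, $\vc'$, $\vb$, $\tau$ and $R$ from Claim~\ref{c:steady}. We show that $\auf\va,D,\tau,\vb\zu$ is a block step, which gives (a). We have $\In(\tau)\subseteq D$, $\Out(\tau)\ne D$ and $\vb(\Out(\tau))=\cont$. Also, $\vb$ occurs, and $\va\le\vb$ because of $F'$. It remains to consider $\psi\in D-\In(\tau)$.

Let $P''$ be a countable topologically dense subset of $P'$. All but countably many $p\in P'$ are limits from below of points of $P''$. For such a $p$, (S2) shows that $x_p$ has $\psi$ at moments arbitrarily close below $p$. So there are $p_0<p_1<p$, with $p_0,p_1\in P''$, such that $x_p$ has $\psi$ in $(p_0,p_1)$. Fix a pair $p_0,p_1$ that works for uncountably many $p$, and let $Y$ be the set of the corresponding $x_p$. The members of $Y$ rest on $[p_0,p_1]$ with agenda $D$. They are not in $R$, as they have lost this agenda by a later point of $P'$.

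Let $R_0\subseteq R$ consist of the finite groups of $R$, together with an uncountable part of each uncountable group whose complement in the group is also uncountable. Define a segment $\sigma'$ over $[p_0,p_1)$ by restricting $\sigma$. Its elements are those outside $R_0$ that are alive at $p_1$, and the final agenda of $x$ is $\In(x(p_1))$. Let $\vz$ result from $\vb$ by replacing the finite entries with $0$. Then $\sigma'$ fits the system $\Sy'$ in \eqref{sub}:
\begin{itemize}
\item As $\LL/\vb$ depends only on $\min(\vb,2K)$, removing $R_0$ from the column at any $t\in[p_0,p_1]$ leaves a column in $\LL/\vb$.
\item If $\vb(E)$ is finite, then all elements counted by $\Out(\vc_{p_1})(E)$ are in $R_0$. So the column left at $p_1$ shows that the vectors occurring at $\emptyset$ in $\sigma'$ are in $Z(\LL/\vb,\vz)$.
\item Because of $R-R_0$, each $E$ with $\vb(E)=\cont$ is permanent in $\sigma'$. This covers $D$ and all agendas permanent in $\sigma$. So $k>0$, and at most $k-1$ agendas are not permanent in $\sigma'$.
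\end{itemize}
By the induction hypothesis on $k$, all vectors occurring in $\sigma'$ are in $X(\Sy')$. Now Claim~\ref{c:serve}, applied to $Y$ in $\sigma'$, gives a step of $\Sy'$ from $\cont\cdot D$ into $X(\Sy')$ that serves $\auf D,\psi\zu$.
\end{proof}

We can now prove Theorems~\ref{t:upper} and~\ref{t:ord}. Let $\Sy_\phi=\auf\LL_\phi,Z_0,K\zu$, where $Z_0$ consists of the vectors that are $0$ at all non-empty agendas. We claim that $\phi$ is $\CC\eprod\cdiff$-satisfiable iff
\begin{equation}\label{test}
\text{$\Sy_\phi$ has a point step $\auf1\cdot D,D,\tau,\vb\zu$ with $\phi\in\tau$ and $\vb\in X(\Sy_\phi)$.}
\end{equation}
If $\phi$ is true at $\auf t_0,x\zu$, then Prop.~\ref{p:seg} gives a segment over the moments $\ge t_0$ that fits $\Sy_\phi$. So \eqref{test} follows from Lemma~\ref{l:complete} and Claim~\ref{c:point}.

Conversely, assume \eqref{test}. By Claim~\ref{c:real}, Lemma~\ref{l:sound} and Prop.~\ref{p:seg}, $\phi$ is true at the first moment of a model over an admissible order. In case (Lin) this order is a countable ordinal, which proves Theorem~\ref{t:ord}. In cases (Q) and (R) we prefix an open interval of moments that have the domain of the first moment. This does not affect the truth of $\phi$, and gives a model over $\QQ$ or $\RR$. By Lemma~\ref{l:alg} and the truncation in its proof, \eqref{test} can be tested within the required time. This completes the proof of Theorem~\ref{t:upper}.

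\subsection{Lower bound}

Hampson and Kurucz showed that satisfiability in expanding 2-frames over finite linear orders is {\sc Ackermann}-hard \cite[Thm.~5.3]{HK}. We prove Theorem~\ref{t:lower} by a reduction from this problem. It uses a formula that forces time to be finite, but allows it to be very long. The idea is related to the weak computation of fast-growing functions by lossy counter machines \cite{Sch}.

\begin{claim}\label{c:short}
There is a primitive recursive $p$ such that, if $\phi$ is satisfiable in an expanding 2-frame over a finite linear order, then it is satisfiable in one with at most $\Ack(p(K))$ moments.
\end{claim}

\begin{proof}
Take a segment as in Prop.~\ref{p:seg} over $\{0,\dots,\ell\}$, with $\ell$ minimal. For all $t$ and $\tau$, select $\min(\vc_t(\tau),2)$ elements of type $\tau$ at $t$. Keep each element only from the first moment at which it is selected. Shapes are preserved, and the entries of $\Out(\vc_t)$ are now at most $2K(t+1)$. If $\Out(\vc_s)\le\Out(\vc_t)$ for some $s<t$, then we can glue the part up to $s$ to the part after $t$, contradicting minimality. So Theorem~\ref{t:bad} applies.
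\end{proof}

For $n\ge1$, take fresh variables ${\sf B}_j$, ${\sf S}_j$, ${\sf S}'_j$, for $0\le j\le n$. For $-1\le j\le n$, let
\[
{\sf H}_j:=\ \Bh\bot\lor\bigvee_{j<i\le n}\Dv^+{\sf B}_i.
\]
Let $\alpha_n$ be the conjunction of the following formulas, for $0\le j\le n$:
\begin{align}
&\Bh^+{\sf H}_{-1},\label{a1}\\
&\Bh^+\Bv^+\Bigl({\sf B}_j\to\Bh\neg{\sf B}_j\land\Dh\bigl({\sf H}_j\land\Dh^+({\sf S}_j\lor{\sf S}'_j)\bigr)\Bigr),\label{a2}\\
&\Bh^+\Bv^+\bigl(({\sf S}_j\to\Bv\neg{\sf S}_j)\land({\sf S}'_j\to\Bv\neg{\sf S}'_j)\bigr).\label{a3}
\end{align}
Call $t$ a \emph{$j$-moment} if some element satisfies ${\sf B}_j$ at $t$. Thus ${\sf H}_j$ holds exactly at the last moment and at the $i$-moments with $i>j$.

\begin{claim}\label{c:alpha}
Let $T$ be a linear order with a least moment. If $\alpha_n$ is satisfiable at that moment, then $T$ is finite. If $|T|\le\Ack(n-1)$, then $\alpha_n$ is satisfiable at that moment.
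\end{claim}

\begin{proof}
Suppose that $\alpha_n$ holds and $T$ is infinite. We find $j$, a finite up-set $U$, and infinitely many $j$-moments after each of which ${\sf H}_j$ holds only within $U$. Let $U_0$ be the set of moments with finitely many successors. By \eqref{a1}, every moment but the last is a $j$-moment for some $j$. If $U_0$ is infinite, take the largest $j$ with infinitely many $j$-moments in $U_0$, and let $U$ include all moments of $U_0$ at which ${\sf H}_j$ holds. If $U_0$ is finite, then $T-U_0$ has no last moment. In this case let $U=U_0$, and take the largest $j$ such that the $j$-moments are cofinal in $T-U_0$. By \eqref{a2}, infinitely many distinct elements satisfy ${\sf S}_j\lor{\sf S}'_j$ within $U$. By \eqref{a3}, at most $2|U|$ do, a contradiction.

For the second statement, consider labellings of all but the last moment of a finite order by $0,\dots,n$. For $t$ with label $j$, let $h(t)$ be the first later moment that is last or has a label $>j$. Let $m(t)$ be the number of moments $\ge h(t)$. Call the labelling \emph{good} if, for all such $t$ and $j$, at most $m(t)$ moments of $[t,h(t))$ have label $j$.

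A good labelling gives a model of $\alpha_n$. Go through the labelled moments backward. For $t$ with label $j$, take a new element that satisfies ${\sf B}_j$ at $t$ only. Let it satisfy ${\sf S}_j$ or ${\sf S}'_j$ at a moment $\ge h(t)$ at which no other element satisfies that variable. This is possible, as fewer than $2m(t)$ of the $2m(t)$ options have been used.

Next, suppose that a good labelling has length $m$, and its first moment is last or has a label $>j$. Then it can be extended to the left, using labels $\le j$, to a good labelling of length at least $A_j(m)$. For $j=0$, prefix $m$ moments with label $0$. For $j>0$, repeat the following $m$ times: prefix a moment with label $j$, and apply the statement for $j-1$. Starting from two moments, the first labelled $n$, we obtain a good labelling of length at least $A_{n-1}(2)$. Its non-empty up-sets give good labellings of all smaller lengths.
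\end{proof}

Given $\phi$, let $n=p(K)+1$, with $p$ as in Claim~\ref{c:short}. Take fresh variables ${\sf D}$ and ${\sf M}$, and let
\[
\beta:=\alpha_n\land{\sf D}\land\Bh^+\Bv^+({\sf D}\to\Bh{\sf D})\land\phi^{\sf D},\qquad
\gamma:={\sf M}\land\Bh^+\Bv^+({\sf M}\to\Bv{\sf M})\land\beta^{\sf M}.
\]
Here $\cdot^{\sf D}$ relativises each $\Dv$ to ${\sf D}$, and $\cdot^{\sf M}$ relativises each $\Dh$ to ${\sf M}$.

Suppose that $\gamma$ holds at some moment in a model over any linear order. Then the ${\sf M}$-moments from there on carry a model of $\beta$. By Claim~\ref{c:alpha} there are finitely many of them, and the ${\sf D}$-points form a model of $\phi$ over them.

Conversely, suppose that $\phi$ is satisfiable over a finite order. By Claims~\ref{c:short} and~\ref{c:alpha}, $\phi$ and $\alpha_n$ hold at the first moment of two models over the same finite order. Taking the disjoint union of their domains gives a model of $\beta$. Embed this order into a member of $\CC$, and mark the image by ${\sf M}$. Give each unmarked moment the domain of the last marked moment before it, or of the first marked moment if there is none. This is a model of $\gamma$, and Theorem~\ref{t:lower} follows.

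\section{Bimodal logics with a `transitive' component}\label{trans}

In this section we show that $\mathbf{K4.3}$ cannot be replaced by $\Kf$ in the undecidability theorem of \cite{HK}.

\begin{theorem}\label{t:kfour}
$\Kf\times\Diff$-satisfiability and $\Sf\times\Diff$-satisfiability are {\sc ExpSpace}-complete.
\end{theorem}

\begin{theorem}\label{t:comm}
$[\Kf,\Diff]$ has the finite model property and is decidable.
\end{theorem}

\subsection{Products}

Satisfiability for $\Kf\times\mathbf{S5}$ and $\Sf\times\mathbf{S5}$ is {\sc ExpSpace}-hard \cite{HeK}. The $\mathbf{S5}$-diamond can be expressed by $\Dv^+$. This translation is polynomial if subformulas are named by fresh variables, defined under $\Bh^+\Bv^+$. So only the upper bounds of Theorem~\ref{t:kfour} need proof. We give it for $\Kf$. For $\Sf$, use idle types only, and take the reflexive and transitive closure in Claim~\ref{c:sat}.

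From now on all infinite sets are counted as $\omega$, and all columns are from $\LL_\phi$. Let $n=|\Psi|$ and $N=2K^{n+1}$. A \emph{transition} from $\vc$ to $\vc'$ is a matrix of counts $m(D,\tau)$, which are $0$ unless $\In(\tau)\subseteq D$, such that
\[
\sum_\tau m(D,\tau)=\Out(\vc)(D),\qquad \sum_D m(D,\tau)=\vc'(\tau).
\]
We think of it as giving the type $\tau$ to $m(D,\tau)$ of the elements with agenda $D$. A \emph{request} of $\vc$ is a pair $\auf D,\psi\zu$ with $\Out(\vc)(D)>0$ and $\psi\in D$. The transition \emph{meets} it if $m(D,\tau)>0$ for some $\tau\ni\psi$. A set of columns is \emph{saturated} if each request of each member is met by a transition to a member.

\begin{claim}\label{c:sat}
$\phi$ is $\Kf\times\Diff$-satisfiable iff a type containing $\phi$ occurs in a member of a saturated set.
\end{claim}

\begin{proof}
The columns of a model form a saturated set. Conversely, we build a tree, each node of which assigns types to a fixed domain according to a member of the saturated set. At the root, a type containing $\phi$ occurs. For each node, each element $x$, and each $\Dh\psi$ in the type of $x$ there, we add a child. We form it by a transition that meets the corresponding request, choosing $x$ as an element that receives a type containing $\psi$. Take the transitive closure of the tree. If $x$ has type $\tau$ at a node and $\tau'$ at a proper descendant, then $\In(\tau')\subseteq\Out(\tau)$. So the types agree with truth, by induction on subformulas.
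\end{proof}

Call a column \emph{bounded} if its finite entries add up to at most $KN$. An agenda $D$ is \emph{infinite} in $\vc$ if $\Out(\vc)(D)=\omega$. Given a transition from $\vc$ to $\vc'$,
\begin{equation}\label{inf}
\parbox{.85\textwidth}{every infinite agenda of $\vc'$ is included in an infinite agenda of $\vc$, and every infinite agenda of $\vc$ includes an infinite agenda of $\vc'$.}
\end{equation}

\begin{claim}\label{c:bounded}
In Claim~\ref{c:sat} it is enough to consider saturated sets of bounded columns.
\end{claim}

\begin{proof}
Let $\mathcal G$ be the union of all saturated sets. We first show that $\mathcal G$ is closed under raising entries $\ge N$ to $\omega$. Call $D$ \emph{crowded} in $\vc$ if $\sum_{E\subseteq D}\Out(\vc)(E)\ge2K^{|D|+1}$. Call $\tau$ \emph{elastic} in $\vc$ if $\vc(\tau)\ge2$ and $\Out(\tau)$ is crowded. Every $\tau$ with $\vc(\tau)\ge N$ is elastic.

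Let $D$ be crowded in $\vc$, and take a transition to $\vc'$. The types $\tau$ with $\In(\tau)\subseteq D$ have total count at least $2K^{|D|+1}$ in $\vc'$. So $D$ is crowded in $\vc'$, and one of these types has $\vc'(\tau)\ge2K^{|D|}$. This $\tau$ is elastic in $\vc'$, as either $\Out(\tau)=D$ or $|\Out(\tau)|+1\le|D|$. Hence elements added to elastic types of $\vc$ can be sent to elastic types of $\vc'$. Such additions change neither shapes nor requests. So the columns obtained from members of $\mathcal G$ by enlarging elastic types form a saturated set, and are in $\mathcal G$.

Let $\Omega(\vc)$ be the set of types $\tau$ such that $\In(\tau)$ is included in an infinite agenda of $\vc$. Let $\mathcal G'$ consist of those $\vc\in\mathcal G$ in which
\begin{itemize}
\item the finite entries at types in $\Omega(\vc)$ are below $N$, and
\item the finite entries at the other types add up to at most $N$ times the number of those types.
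\end{itemize}
These columns are bounded. Raising all entries $\ge N$ to $\omega$ turns any member of $\mathcal G$ into a member of $\mathcal G'$. So it remains to show that $\mathcal G'$ is saturated.

Take a request of $\vc\in\mathcal G'$, met by a transition to $\vc'\in\mathcal G$. Raise to $\omega$ all entries $\ge N$ of $\vc'$ at types in $\Omega(\vc)$. The extra elements can be supplied by infinite agendas of $\vc$, so we still have a transition into $\mathcal G$ that meets the request. An element that receives a type outside $\Omega(\vc)$ comes from a type that is outside $\Omega(\vc)$ and has a finite entry in $\vc$. So the total of the finite entries outside $\Omega(\vc)$ does not increase. By \eqref{inf} we have $\Omega(\vc')\subseteq\Omega(\vc)$, and all finite entries of $\vc'$ at types in $\Omega(\vc)$ are below $N$. Hence $\vc'\in\mathcal G'$.
\end{proof}

A bounded column takes exponential space to write down. To explore a saturated set within exponential space, we use a loop check in the style of \cite{Ladner,HeK}. Let $I^-(\vc)$ be the set of agendas included in an infinite agenda of $\vc$, and $I^+(\vc)$ the set of those that include one. The \emph{signature} of $\vc$ consists of these two sets and the entries of $\Out(\vc)$ outside $I^-(\vc)\cap I^+(\vc)$.

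\begin{claim}\label{c:sig}
\begin{itemize}
\item[(i)] Along any finite sequence of transitions between bounded columns, at most $(2K+1)(2KNn+1)$ signatures occur.
\item[(ii)] Let $\vc_1$ and $\vc_2$ have the same signature and a common request $\auf D,\psi\zu$. If a transition from $\vc_1$ to $\vc'$ meets this request, then so does a transition from $\vc_2$ to $\vc'$.
\end{itemize}
\end{claim}

\begin{proof}
For (i): By \eqref{inf}, $I^-$ can only shrink and $I^+$ can only grow. So the sequence splits into at most $2K+1$ stretches on which both are constant. Follow individual elements along one stretch. An element whose agenda is ever outside $I^-$ is such at the beginning. One whose agenda is ever outside $I^+$ is such at the end. Agendas outside $I^-\cap I^+$ are not infinite, so there are at most $2KN$ elements of these two kinds. The signature changes only when the agenda of one of them shrinks, and this happens at most $n$ times to each.

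For (ii): The minimal members of $I^+$ and the maximal members of $I^-$ are infinite in both columns. So, if $\Out(\vc_1)$ and $\Out(\vc_2)$ differ at $E$, then $E_0\subsetneq E\subsetneq E_1$ for some $E_0$, $E_1$ that are infinite in both. Move the contents of row $E$ of the matrix $m$ to row $E_1$, except that if $E=D$ we leave one element that meets the request. Then bring the sum of row $E$ up to $\Out(\vc_2)(E)$ by increasing $m(E,\tau)$, for some $\tau$ with $m(E_0,\tau)=\omega$. This changes neither $\vc'$ nor the other row sums. Do this for each such $E$.
\end{proof}

Our algorithm guesses a bounded column in which a type containing $\phi$ occurs, and starts a depth-first search from it. At a column $\vc$ it goes through the requests. It skips a request if the search is already dealing with the same request, at a column with the same signature, on the current branch. Otherwise it guesses a bounded $\vc'$ and a transition to $\vc'$ that meets the request, and searches from $\vc'$. Matrix entries can be taken from $\{0,\dots,KN,\omega\}$, as an entry whose two sums are both infinite may be replaced by $\omega$.

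By Claim~\ref{c:sig}(i), branches have exponential length, so the search stops and uses exponential space. If $\phi$ is satisfiable, then some run succeeds by Claim~\ref{c:bounded}. If a run succeeds, then the columns it visits form a saturated set by Claim~\ref{c:sig}(ii). Theorem~\ref{t:kfour} now follows from Claim~\ref{c:sat} and Savitch's theorem.

\subsection{The commutator}

We prove Theorem~\ref{t:comm} by adapting the filtration used for $[\Kf,\mathbf{S5}]$ in \cite{GS}. Let $\phi$ be satisfied in a model on a frame $\auf W,R_0,R_1\zu$ for $[\Kf,\Diff]$. Let $\tau_x$ be the set of subformulas of $\phi$ true at $x$. The \emph{component} of $x$ is its class under the reflexive closure of $R_1$. Let $Q_x$ be the set of pairs $\auf\tau_u,\tau_v\zu$ with $uR_1v$ in this component. Put $x\sim y$ iff $\tau_x=\tau_y$ and $Q_x=Q_y$. There are at most $K2^{K^2}$ classes, and
\begin{equation}\label{bis}
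\text{if $x\sim y$ and $xR_1x'$, then $yR_1y'$ for some $y'\sim x'$.}
\end{equation}
Indeed, the component of $y$ contains $uR_1v$ with $\tau_u=\tau_x$ and $\tau_v=\tau_{x'}$. If $v\ne y$, take $y'=v$. If $v=y$, then $\tau_{x'}=\tau_x$, and we take $y'=u$.

Let $R'_i$ be the image of $R_i$ on $W/{\sim}$. By \eqref{bis} and the symmetry of $R_1$, each path of the form $R'_1R'_1$, $R'_0R'_1$ or $R'_1R'_0$ lifts to $W$. So $R'_1$ is a pseudo-equivalence that commutes with $R'_0$, and hence with the transitive closure $R''_0$ of $R'_0$. Thus $\auf W/{\sim},R''_0,R'_1\zu$ is a frame for $[\Kf,\Diff]$. If $[x]R''_0[y]$, then $\In(\tau_y)\subseteq\Out(\tau_x)$. Together with \eqref{bis}, this shows by induction that, under the induced valuation, the subformulas true at $[x]$ are those in $\tau_x$. So $\phi$ is satisfiable in a frame for $[\Kf,\Diff]$ with at most $K2^{K^2}$ points, which proves Theorem~\ref{t:comm}.

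\section{Open problems}\label{open}

Our results answer the first two of the three numbered questions in \cite[Section~6]{HK}. The following remain open.
\begin{enumerate}
\item The third question asks about satisfiability in frames with a weak order and a pseudo-equivalence that only half-commute. We have not settled it. In such frames elements can be traced backward in time, so our gluing of segments is not available.
\item What is the exact complexity of $[\Kf,\Diff]$? The filtration above only places satisfiability in {\sc N2ExpTime}.
\item Does Theorem~\ref{t:upper} extend to languages with `until' or with past operators, or to the monodic two-variable fragment with counting studied in \cite{AHKMW}?
\end{enumerate}

\end{document}
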